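# Hybrid games with recurrent resets: time divergence, convergent series and imperfect information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouyer, Brihaye and Chevalier proved that reachability control is decidable for o-minimal hybrid games with a decidable theory in which every edge is a strong reset. They left Zeno behaviour untreated. Over any expansion of the real field with a decidable theory, we decide control for every Boolean combination of ω-regular conditions, convergence of definable series, and boundedness of definable sequences. This includes the Zeno problem. We also compute the optimal total price subject to any such objective and, in the o-minimal case, synthesise definable controllers. One strong reset per cycle suffices, and the state may be hidden, provided the controller sees the reset times and the terms of the series. Hiding either makes the problem undecidable.

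## 1. Previous results and what is new

An edge of a hybrid game is a *strong reset* if the continuous state after it is chosen from a fixed set, independent of the state before it.

The main theorem of [3, §6.6] concerns games definable in an o-minimal structure with decidable theory, all of whose edges are strong resets. It says that reachability control is decidable, and that the winning states and memoryless winning strategies are computable. It holds under perfect observation and under "partial observation", where the controller sees every location, point, delay and action, but not the current trajectory. The last remark of that section says that Zeno behaviour is not treated, and that the method of [1] for timed games does not easily apply.

The strongest related results I know are these.

- With strong resets on all edges, optimal-price reachability games are decidable [4, 5]. So are average-price and price-per-reward games [5, 10]. The method of [5] needs a decidable theory but not o-minimality.
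- LTL control is decidable for o-minimal and STORMED hybrid games [15].
- One strong reset per cycle suffices for reachability analysis of nondeterministic [9] and stochastic [6] systems, without a controller.

This paper adds the following, which to my knowledge is new.

1. **Objectives.** We solve arbitrary Boolean combinations of ω-regular, convergence and boundedness conditions. An example is "time diverges, total fuel is finite, and every request is served". This is new even for semialgebraic games with perfect observation and strong resets on all edges.
2. **Optimal control.** We compute the optimal total non-negative price subject to any such objective, rather than reachability alone.
3. **Resets and information.** Strong resets need only occur boundedly many steps apart. Locations and continuous states may be hidden behind arbitrary definable, noisy sensors.
4. **Sharpness.** None of the three remaining assumptions on resets and observation can be dropped.

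The quantitative results require an expansion of the real field. For ω-regular objectives we allow any structure, so the decidability and winning-state statements of [3] are contained in full. We do not treat the long-run averages of [5, 10].

The proof borrows the subset construction [14], recursion over sets of colours [16], and nested real-valued fixed points [2]. It also uses an idea from game-theoretic probability [13]: coin tosses can be replaced by outcomes that keep a martingale bounded.

## 2. Statements

Fix a structure $\mathcal M$ in a computable language with distinct constants $0,1$. Definable objects are given by first-order formulas. They may depend on a tuple $\theta$ of parameters, and all constructions below are uniform in $\theta$. The finite data do not depend on $\theta$.

A **game** consists of:

- nonempty definable sets $Z$ of states, $U$ of controls and $O$ of signals;
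- a finite set $A$ of labels and a definable initial state $\iota$;
- a definable relation $T\subseteq Z\times U\times O\times A\times Z$ with at least one transition for each $(z,u)$.

A *run* is a sequence of transitions $(z_n,u_n,o_n,a_n,z_{n+1})\in T$ with $z_0=\iota$. A *strategy* of the controller determines $u_n$ from $o_0\dots o_{n-1}$. The environment chooses the transition. The controller does not see states or labels.

The game has **recurrent resets** if it comes with a finite set $K\ni\iota$ of definable states, a definable set $O_K\subseteq O$ and an integer $N$ such that:

- **(R1)** a transition ends in $K$ if and only if its signal is in $O_K$;
- **(R2)** every path of $N$ transitions starting in $K$ has a transition ending in $K$.

A state of $K$ represents the moment when a strong reset has been triggered but the new value has not yet been chosen. The controller learns that a reset happened, but need not learn which one.

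A *weight* is a definable function $c:U\times O\to[0,\infty)$. An **objective** $\Phi$ is a Boolean combination of atoms
$$a_0a_1\dots\in L,\qquad \sum_n c(u_n,o_n)<\infty,\qquad \sup_n c(u_n,o_n)<\infty .$$
Here $L\subseteq A^\omega$ is ω-regular, and different atoms may use different languages and weights.

Fix one more weight $\pi$, the *price*. The cost of a run is $\sum_n\pi(u_n,o_n)$ if it satisfies $\Phi$, and $+\infty$ otherwise. Put
$$\mathrm{val}=\inf_{\text{strategies}}\ \sup_{\text{consistent runs}}\ \text{cost}.$$
When $\pi=0$, the controller can enforce $\Phi$ exactly when $\mathrm{val}<1$.

A *definable controller* has memory set $M^d$ for some $d$, with a definable initial memory, output map $M^d\to U$ and update map $M^d\times O\to M^d$.

**Theorem 1.** Let a game with recurrent resets and an objective $\Phi$ be given.

(a) Suppose $\mathcal M$ expands $(\mathbb R,<,+,\cdot,0,1)$. Given a price, one can compute a formula $\psi(\theta,b)$ that, for $b>0$, holds exactly when $\mathrm{val}<b$.

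(b) If $\mathcal M$ is also o-minimal, one can compute a controller, definable uniformly in $(\theta,b)$, that enforces $\Phi$ with total price less than $b$ whenever $\mathrm{val}<b$.

(c) If $\Phi$ is ω-regular and $\mathcal M$ is arbitrary, one can compute a formula defining the $\theta$ for which $\Phi$ can be enforced. If $\mathcal M$ is an o-minimal expansion of an ordered group with $1>0$, one can also compute a definable winning controller.

In particular, these control problems are decidable whenever $\mathrm{Th}(\mathcal M)$ is. By Tarski's theorem, this covers all semialgebraic games with recurrent resets.

**Corollary 2.** Let $\mathcal M$ expand the real field and have a decidable theory. Consider the $\mathcal M$-games of [3], with arbitrary definable resets, in which every cycle of edges contains a strong reset. Let weights and prices depend on the observed state before a step, its delay and its action.

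Under perfect or partial observation, control is decidable for every objective. The winning states and the optimal price are effectively definable. If $\mathcal M$ is o-minimal, definable winning controllers are computable.

This applies in particular to the time-divergence condition of [1]. With $\tau_n$ the delays, that condition is
$$\Big(\sum\tau_n=\infty\ \wedge\ \Phi\Big)\ \vee\ \Big(\sum\tau_n<\infty\ \wedge\ \text{only finitely many steps are the controller's}\Big).$$

**Theorem 3.** Control of semialgebraic games is undecidable after any one of the following changes.

(a) (R1) is dropped. This holds for reachability, with $N=2$.

(b) (R2) is weakened to "every run visits $K$ infinitely often". This holds for reachability under perfect information.

(c) Weights may also depend on the hidden label $a_n$. This holds with a single state and no price.

**Example.** Suppose there is one state and one signal, and the controller chooses $\tau_n\in(0,1]$. The objective $\sum\tau_n=\infty\wedge\sum\tau_n^2<\infty$ is enforced by $\tau_n=1/(n+1)$. No strategy with finitely many memory states enforces it. So infinite memory is unavoidable in Theorem 1(b).

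## 3. Round games

In this section $\mathcal M$ expands the real field.

A *round game* has a finite set $V$ of vertices and an initial vertex $v_0$. At a vertex $v$, Eve and Adam play a *round*: a fixed finite number of moves, in a fixed order, with perfect information. Each move is chosen from a nonempty set that depends definably on $v$ and the earlier moves of the round.

The outcome $r$ consists of $v$ and these moves. It definably determines a next vertex $\mathrm{nx}(r)$, a price $\pi(r)\in\mathbb R$, and weights $c_i(r)\ge0$ for *colours* $i\in[k]=\{1,\dots,k\}$. We allow negative prices here so that the two players are symmetric.

Each colour has type *sum* or *sup*. For a play $r_0r_1\dots$, let $I$ consist of the sum colours with $\sum_n c_i(r_n)=\infty$ and the sup colours with $\sup_n c_i(r_n)=\infty$. Put $P_n=\sum_{m<n}\pi(r_m)$. Eve's objective is $I\in\mathcal F$, for a given family $\mathcal F\subseteq2^{[k]}$.

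The idea is to read $\min(1,c_i)$ as the bias of a coin. By Borel–Cantelli, a series diverges exactly when its coin almost surely shows heads infinitely often. This suggests a stochastic game with finitely many states, whose value is a nested fixed point in a finite-dimensional cube and is therefore first-order definable. We define such a fixed point and prove directly that it solves the deterministic game.

### 3.1 The fixed point

Fix $b>0$. Let $\mathcal X=[0,b]^V$, with the coordinatewise order and the maximum norm. Write $\mathrm{clip}(s)=\max(0,\min(b,s))$.

For a bounded function $f$ of the outcome, let $R_v[f]$ be the value of the round at $v$, obtained by taking an infimum at each of Eve's moves and a supremum at each of Adam's. It is monotone and 1-Lipschitz in $f$. For every $\eta>0$, Eve can ensure $f(r)\le R_v[f]+\eta$ by approximating each of her finitely many infima.

A *stack* of height $j\le k+1$ is a sequence
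$$\sigma=(i_1,t_1,x_1)\cdots(i_j,t_j,x_j),$$
with thresholds $t_l\ge0$ and vectors $x_l\in\mathcal X$. The $i_l$ with $l\le k$ are distinct colours, and $i_{k+1}$ is the dummy symbol $k+1$. A stack of height $k+1$ is *full*.

For $j\le k$, put $C(\sigma)=[k]\setminus\{i_1,\dots,i_j\}$. Call $\sigma$ *good* if $C(\sigma)\in\mathcal F$, and *bad* otherwise. The set of symbols available for the next level is $D(\sigma)=C(\sigma)$ if $j<k$, and $D(\sigma)=\{k+1\}$ if $j=k$.

Given a full stack $\sigma$ and an outcome $r$, define for each colour $i=i_l$
$$p_i=\begin{cases}\min(1,c_i(r))&\text{if } i\text{ has type sum},\\ 1&\text{if } i\text{ has type sup and }c_i(r)>t_l,\\ 0&\text{otherwise.}\end{cases}$$
Let $\mu$ be the product distribution on $e\in\{0,1\}^k$ under which $e_i=1$ has probability $p_i$. Let $\mathrm{lev}(e)$ be the least $l\le k$ with $e_{i_l}=1$, or $k+1$ if there is none. Put
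$$f_\sigma(r)=\pi(r)+\sum_e\mu(e)\,x_{\mathrm{lev}(e)}(\mathrm{nx}(r)).$$

Define $W(\sigma)\in\mathcal X$ by downward induction on the height.

- If $\sigma$ is full, $W(\sigma)(v)=R_v[\mathrm{clip}\circ f_\sigma]$.
- If $\sigma$ is good, $W(\sigma)$ is the least fixed point of
$$G_\sigma(x)(v)=\sup_{i\in D(\sigma),\ t\ge0}W(\sigma\cdot(i,t,x))(v).$$
- If $\sigma$ is bad, $W(\sigma)$ is the greatest fixed point of the map $G_\sigma$ defined in the same way with $\inf$ in place of $\sup$.

Let $W_0$ be the value of $W$ on the empty stack, at the vertex $v_0$.

**Lemma 4.**

(a) These fixed points exist. For fixed colours and thresholds, $W(\sigma)$ is monotone and 1-Lipschitz in $(x_1,\dots,x_j)$.

(b) For each sequence of colours, $W(\sigma)$ is an effectively definable function of $\theta$, $b$, the thresholds and the vectors.

(c) If $\sigma$ is bad and $\eta>0$, there are $\delta>0$ and $x\in\mathcal X$ with $x\le W(\sigma)+\eta$ and $x=\min(b,G_\sigma(x)+\delta)$.

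*Proof.* (a) For full stacks, use that averaging, clipping and $R_v$ are monotone and 1-Lipschitz. Suprema and infima preserve both properties. So, inductively, $G_\sigma(x)$ has both properties jointly in $(x_1,\dots,x_j,x)$.

The iterates $G_\sigma^m(0)$ increase and, by continuity, converge to the least fixed point. Likewise the iterates $G_\sigma^m(b)$ decrease to the greatest fixed point. Every iterate is monotone and 1-Lipschitz in $(x_1,\dots,x_j)$, and hence so are the limits.

(b) Suprema and infima of bounded definable families are definable. A point of $\mathcal X$ is a finite tuple of reals, so being the least or greatest fixed point of a definable map is a first-order condition.

(c) Let $x^\delta$ be the greatest fixed point of $x\mapsto\min(b,G_\sigma(x)+\delta)$. As $\delta\downarrow0$, the vectors $x^\delta$ decrease. By continuity their limit is a fixed point of $G_\sigma$, so it is at most $W(\sigma)$. Since $V$ is finite, a small $\delta$ works. ∎

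### 3.2 From the fixed point to a strategy

**Proposition 5.** For every $\varepsilon>0$, Eve has a strategy with the following property. Every consistent play satisfying
$$P_n>W_0+\varepsilon-b\quad\text{for all }n\tag{H}$$
has $I\in\mathcal F$ and $P_n\le W_0+\varepsilon$ for all $n$.

*Proof.* Put $\eta_n=2^{-n}\varepsilon/(8k+8)$. "Time $n$" means just before round $n$, which is played at vertex $v_n$. At time $n$ Eve stores:

- a full stack $\sigma_n$;
- a number $\delta_l\ge0$ for each level $l$;
- positive numbers $\alpha_i,\beta_i$ for each colour $i$. Their total is denoted $B_n$.

**Building a level.** On top of a stack $\rho$ of height at most $k$, at time $n$, Eve uses two operations.

*Vector choice.* If $\rho$ is good, take $x=W(\rho)$ and $\delta=0$. If $\rho$ is bad, take $x$ and $\delta>0$ from Lemma 4(c) with $\eta=\eta_n$. In both cases
$$x\le W(\rho)+\eta_n,\qquad x=\min(b,G_\rho(x)+\delta).\tag{1}$$
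In particular, $G_\rho(x)\le x$.

*Colour choice.* If $\rho$ is good, take $t=n$ and, unless stated otherwise, the least $i\in D(\rho)$. If $\rho$ is bad, take $(i,t)$ within $\eta_n$ of the infimum defining $G_\rho(x)(v_n)$. In both cases
$$W(\rho\cdot(i,t,x))(v_n)\le G_\rho(x)(v_n)+\eta_n.\tag{2}$$
For good $\rho$, this holds for every $i\in D(\rho)$.

Adding a level by these two operations raises $W(\cdot)(v_n)$ by at most $2\eta_n$.

**The strategy.** At time $0$, Eve builds all $k+1$ levels and sets every $\alpha_i$ and $\beta_i$ to $\eta_0$. In round $n$ she does the following.

1. She plays so that $\mathrm{clip}(f_{\sigma_n}(r_n))\le W(\sigma_n)(v_n)+\eta_{n+1}$.

2. With $p_i$ and $\mu$ determined by $\sigma_n$ and $r_n$, she forms
$$\alpha_i^e=\alpha_i\frac{2^{e_i}}{1+p_i},\qquad \beta_i^e=\beta_i\frac{2^{-e_i}}{1-p_i/2},\qquad B^e=\sum_i(\alpha_i^e+\beta_i^e).$$
Note that $\sum_e\mu(e)B^e=B_n$. Among the $e$ with $\mu(e)>0$, she chooses one minimising $x_{\mathrm{lev}(e)}(v_{n+1})+B^e$. She replaces $\alpha_i,\beta_i$ by $\alpha_i^e,\beta_i^e$. Write $l=l_n=\mathrm{lev}(e)$.

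3. Let $\rho$ be the prefix of $\sigma_n$ of height $l-1$. She keeps $\rho$, $x_l$ and $\delta_l$. At time $n+1$ she repeats the colour choice at level $l$. If $\rho$ is good, she takes the cyclic successor in $D(\rho)$ of the old symbol $i_l$. She then builds levels $l+1,\dots,k+1$ afresh. The result is $\sigma_{n+1}$.

A vector is kept only while the stack below it is unchanged. So the equation in (1) holds at every level at all times.

**The potential.** Fix a consistent play satisfying (H), and put
$$\Psi_n=P_n+W(\sigma_n)(v_n)+B_n .$$
Then $\Psi_0\le W_0+(4k+2)\eta_0\le W_0+\varepsilon/2$. We prove by induction that
$$\Psi_{n+1}\le\Psi_n+(2k+2)\eta_{n+1}-\delta_{l_n},\tag{3}$$
where $\delta_{l_n}$ is the value stored during round $n$.

The terms $(2k+2)\eta_{n+1}$ sum to $\varepsilon/4$. So the earlier instances of (3) give $\Psi_n\le W_0+3\varepsilon/4$, and hence $\Psi_n+\eta_{n+1}<W_0+\varepsilon$.

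By (H), it follows that $W(\sigma_n)(v_n)+\eta_{n+1}<b$. The clipping at $b$ in step 1 is therefore inactive, and
$$f_{\sigma_n}(r_n)\le W(\sigma_n)(v_n)+\eta_{n+1}.$$
The minimum in step 2 is at most the $\mu$-average. Thus, with $l=l_n$,
$$P_{n+1}+x_l(v_{n+1})+B_{n+1}\le\Psi_n+\eta_{n+1}<W_0+\varepsilon.\tag{4}$$
By (H) again, $x_l(v_{n+1})<b$. So (1) gives $G_\rho(x_l)(v_{n+1})=x_l(v_{n+1})-\delta_l$. Step 3 makes one colour choice and adds at most $k$ levels, so
$$W(\sigma_{n+1})(v_{n+1})\le x_l(v_{n+1})-\delta_l+(2k+1)\eta_{n+1}.$$
Together with (4), this proves (3).

We now have $W_0+\varepsilon-b<P_n\le\Psi_n<W_0+\varepsilon$ for all $n$. This is the required bound on $P_n$. With (3), it also gives
$$B_n<b\ \text{ for all }n,\qquad \sum_n\delta_{l_n}<\infty.\tag{5}$$

**The chosen outcomes obey Borel–Cantelli.** Fix a colour $i$. Write $p_{i,m}$ for the value of $p_i$ in round $m$, and let $s_n$ count the rounds $m<n$ with $e_i=1$. At time $n$,
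$$\alpha_i=\frac{\eta_0\,2^{s_n}}{\prod_{m<n}(1+p_{i,m})},\qquad \beta_i=\frac{\eta_0\,2^{-s_n}}{\prod_{m<n}(1-p_{i,m}/2)}.$$
Both are less than $b$ by (5). If $\sum_m p_{i,m}<\infty$, the first product is bounded, so $s_n$ is bounded. If $\sum_m p_{i,m}=\infty$, the second product tends to $0$, so $s_n\to\infty$.

A non-negative series converges exactly when the series of its terms truncated at $1$ converges. Hence, for a sum colour,
$$i\in I\iff e_i=1\text{ in infinitely many rounds}.\tag{6}$$

**The objective.** Let $l=\liminf_n l_n$. Eventually $l_n\ge l$, and from then on the prefix $\rho$ of height $l-1$ and the number $\delta_l$ are constant. Since $l_n=l$ infinitely often, (5) forces $\delta_l=0$. So $\rho$ is good, and it suffices to show that $I=C(\rho)$.

Suppose $i\notin C(\rho)$, say $i=i_j$ with $j<l$. Then eventually $e_i=0$. If $i$ is a sum colour, (6) gives $i\notin I$. If $i$ is a sup colour, $\mu(e)>0$ forces $c_i(r_n)\le t_j$ for all large $n$, where $t_j$ is the constant threshold in $\rho$. Again $i\notin I$.

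Suppose $i\in C(\rho)$. From some time on, the colour at level $l$ advances cyclically through $C(\rho)$ whenever $l_n=l$, and is otherwise unchanged. So there are infinitely many rounds with $l_n=l$ and $i_l=i$, and in these rounds $e_i=1$. If $i$ is a sum colour, (6) gives $i\in I$. If $i$ is a sup colour, then $c_i(r_n)>t_l$ in these rounds. The threshold $t_l$ is the time of the latest colour choice at level $l$, which tends to infinity. Again $i\in I$. ∎

### 3.3 The value

For non-negative prices, define $\mathrm{val}$ for a round game as in Section 2: a play costs $\lim P_n$ if $I\in\mathcal F$, and $+\infty$ otherwise.

**Proposition 6.** If $\pi\ge0$, then $W_0=\min(b,\mathrm{val})$.

*Proof.* If $W_0<b$ and $0<\varepsilon<b-W_0$, every play satisfies (H). So Proposition 5 gives $\mathrm{val}\le W_0$ whenever $W_0<b$. It remains to show that $\mathrm{val}\ge W_0$ always holds.

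Form the dual game by exchanging the players, negating the price and complementing $\mathcal F$. Mark its objects with a star, and let $\bar\sigma$ be $\sigma$ with each vector $x_l$ replaced by $b-x_l$. Then $f^*_{\bar\sigma}=b-f_\sigma$, and $\mathrm{clip}(b-s)=b-\mathrm{clip}(s)$. The map $x\mapsto b-x$ exchanges infima with suprema, and least with greatest fixed points. Downward induction gives $W^*(\bar\sigma)=b-W(\sigma)$, so $W_0^*=b-W_0$.

In the dual game, (H) says that $P_n<W_0-\varepsilon$ for all $n$. By Proposition 5, Adam has a strategy under which every such play has $I\notin\mathcal F$. So every play consistent with this strategy costs at least $W_0-\varepsilon$. Since $\varepsilon>0$ is arbitrary, $\mathrm{val}\ge W_0$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

We use three classical results.

- Every ω-regular language is effectively recognised by a deterministic Muller automaton [11].
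- Muller games on finite graphs are effectively solvable, with finite-memory winning strategies [7].
- In an o-minimal expansion of an ordered group with a constant $1>0$, every definable family of nonempty sets has a definable choice function [8, Ch. 6, §1]. The construction is explicit, one coordinate at a time, so its formula is computable.

### 4.1 Reduction to a round game

An *episode* is a word $u_1o_1\dots u_mo_m$ with $1\le m\le N$, in which $o_m$ is the only signal in $O_K$. Its *summary* is the set of triples $(\kappa,g,\kappa')\in K\times A^m\times K$ such that some path from $\kappa$ to $\kappa'$ has these controls and signals and has label word $g$. There are finitely many possible summaries, and the summary is a definable function of the episode.

A *thread* of a sequence of summaries $s_0s_1\dots$ is a sequence of triples $(\kappa_n,g_n,\kappa_{n+1})\in s_n$ with $\kappa_0=\iota$. Its label is $g_0g_1\dots$.

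Number the sum and sup atoms of $\Phi$ from $1$ to $k_0$. For $J\subseteq[k_0]$, let $L_J\subseteq A^\omega$ be the ω-regular language obtained from $\Phi$ by declaring the atoms in $J$ false and the other numbered atoms true.

Let $L'_J$ be the set of infinite summary sequences all of whose infinite threads have label in $L_J$. Its complement is recognised by a Büchi automaton that guesses a thread and checks that its label lies outside $L_J$. So $L'_J$ has a deterministic Muller automaton.

Take the product of these automata, over all $J$, with the subset automaton that records the endpoints of the finite threads read so far. We obtain one deterministic automaton with:

- a set $K_v\subseteq K$ of endpoints for each state $v$;
- a Muller acceptance family $\mathcal T_J$ for each language $L'_J$.

Let $V$ be the set of its states with $K_v\ne\emptyset$, and let $v_0$ be its initial state.

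**The round at $v$.** Eve chooses controls and Adam chooses signals, alternately, until a signal lies in $O_K$. Adam must keep the word of the round realisable by some path starting in $K_v$. He always has a move, because every pair $(z,u)$ has a transition.

By (R1) and (R2), the round ends within $N$ steps. We pad it with forced moves to a fixed length. The next vertex is obtained by reading the summary of the episode, and it lies in $V$ by (R1).

**Plays and runs.** Cutting a run at its visits to $K$ gives a play together with a thread of its summary sequence. Conversely, a play has finite threads of every length, and hence an infinite thread by König's lemma. Every infinite thread yields a run, by concatenating witnessing paths.

So the plays are exactly the control–signal sequences of runs. The label sequences of the runs with a given control–signal sequence are exactly the labels of its infinite threads. Eve's strategies correspond to the controller's strategies.

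**Weights.** For each numbered atom, take a colour of the same type. Its weight on a round is the sum of the atom's weight over the episode. Episodes have at most $N$ steps, so this preserves boundedness as well as convergence. Sum the price in the same way.

Add a sum colour for each $v\in V$, with weight $1$ if the next vertex is $v$ and $0$ otherwise. Put
$$\mathcal F=\{J\cup S:\ J\subseteq[k_0],\ S\subseteq V,\ S\in\mathcal T_J\}.$$
All runs with the same controls and signals have the same weights and price. So a play has $I\in\mathcal F$ exactly when all the corresponding runs satisfy $\Phi$. The two games therefore have the same value.

### 4.2 Proof of Theorem 1

(a) By Proposition 6, $\mathrm{val}<b$ exactly when $W_0<b$. By Lemma 4(b), this is a computable first-order condition on $(\theta,b)$.

(b) Use the strategy of Proposition 5 with $\varepsilon=(b-W_0)/2$. It enforces $\Phi$ with total price at most $W_0+\varepsilon<b$.

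Its memory consists of the vertex, the moves of the current round, the stack, and the numbers $\delta_l,\alpha_i,\beta_i,n,\eta_n$. This is a tuple of reals of fixed length. The last two entries are updated by adding $1$ and by halving. By Lemma 4(b), every choice made by the strategy is from a nonempty set that is uniformly definable from the memory and $(\theta,b)$. Definable choice gives the controller.

(c) Apart from the weights, Section 4.1 works over any structure. For ω-regular $\Phi$, it gives a game with a Muller condition on $V$.

For $S\subseteq V$, let $\chi_{v,S}(\theta)$ be the first-order formula saying that Eve can force the round at $v$ to end in $S$. Consider the finite Muller game in which, at $v$, Eve names a set $S$ satisfying $\chi_{v,S}(\theta)$ and Adam picks the next vertex in $S$.

A winning strategy in the finite game gives one in the round game: Eve forces each set that she names. Conversely, given a winning strategy in the round game, Eve wins the finite game by maintaining a history consistent with that strategy and naming the set of next vertices that it allows.

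So the winner is a computable Boolean combination of the formulas $\chi_{v,S}(\theta)$. In the o-minimal case, a finite-memory strategy for the finite game and definable choice within rounds give a definable controller. ∎

### 4.3 Proof of Corollary 2

In [3], a configuration $(q,x,t)$ consists of a location, a trajectory parameter and a time. Its point is $y=\gamma_q(x,t)$. The controller proposes an enabled pair $(\tau,a)$. The environment either executes it or executes an uncontrollable action after a delay at most $\tau$. The environment also chooses the edge and the next configuration. The observed part of a configuration is all of it under perfect observation, and $(q,y)$ under partial observation.

Call an edge *resetting* if all edges with its source and target are strong resets. Every cycle contains a resetting edge: otherwise, passing to parallel edges would give a cycle with no strong reset. The observed locations determine whether an edge is resetting.

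Take as states the configurations, together with the finite set
$$K=\{\iota,\bot\}\cup\{[e]:e\text{ a resetting edge}\}.$$
The transitions are as follows.

- From $\iota$, the environment chooses a configuration with the given initial location and point. That point is the parameter $\theta$.
- A step along a non-resetting edge is one transition.
- A step along a resetting edge $e$ is two transitions. The first goes to $[e]$. The second ignores the control and chooses the next configuration. This is faithful because the reset set of $e$ is constant.
- A control "stop", and any pair $(z,u)$ left without a transition, leads to the sink $\bot$. In the time-divergence condition, transitions ending in $\bot$ count as controller's steps of delay $0$.

Signals report the observed parts of the source and target configurations, where present, together with the delay, the action, and whether $K$ is entered. Labels record the edge taken, or $\bot$. The auxiliary transitions out of $\iota$ and $[e]$ have zero weights and a blank label. Inserting blanks preserves ω-regularity.

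The controller has the same information as in [3]. Condition (R1) holds by construction, and (R2) holds with $N=|Q|+1$, where $Q$ is the set of locations. Theorem 1 applies. The delay is a weight, so the time-divergence condition is an objective. ∎

The same encoding, with Theorem 1(c), handles ω-regular objectives over every structure considered in [3].

## 5. Proof of Theorem 3

We reduce from halting of deterministic two-counter machines started with zero counters, which is undecidable [12]. A non-halting instruction either increments a counter, or tests a counter for zero and decrements it if it is nonzero.

### (a) Hidden resets

There is one signal, so a strategy is a sequence of controls. Controls are machine configurations with real counter values. Let $K=\{\iota,\mathrm{wait},\mathrm{win},\mathrm{lose}\}$, where win and lose are absorbing.

- From wait, a halting control leads to win. Any other control $u$ leads to wait or to a state $(\mathrm{check},u)$, as the environment chooses.
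- From $(\mathrm{check},u)$, the game goes to win if the new control is the successor of $u$, and to lose otherwise.
- The state $\iota$ behaves like wait if the control is the initial configuration, and otherwise leads to lose.

Condition (R2) holds with $N=2$. A sequence of controls forces a visit to win exactly when it begins with a halting computation.

### (b) No bound between resets

The controller first chooses a real number $t$. The game then simulates the machine, subtracting $1$ from $t$ at each step. It enters an absorbing state win if the machine halts, and an absorbing state lose if $t$ becomes negative first. The signal is the new state, and $K=\{\iota,\mathrm{win},\mathrm{lose}\}$. Every run eventually stays in $K$, and win can be forced exactly when the machine halts.

### (c) Hidden weights

**Lemma 7.** Let $\alpha_n,\beta_n\in(0,1]$ be indexed by a countable set. Suppose that for every set $X$ of indices, $\sum_X\alpha_n<\infty$ implies $\sum_X\beta_n<\infty$. Then for all sufficiently large $\Lambda$,
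$$\sum_{n:\ \beta_n>\Lambda\alpha_n}\beta_n<\infty.$$

*Proof.* Otherwise we can choose disjoint finite sets $X_j\subseteq\{n:\beta_n>2^j\alpha_n\}$ with $1\le\sum_{X_j}\beta_n\le2$. On their union, $\sum\beta_n$ diverges and $\sum\alpha_n$ converges. ∎

**The game.** A control is a tuple $u=(q,w,E,y_1,y_2)$, where $q$ is an instruction and
$$w>0,\qquad E\ge2,\qquad y_j\ge1,\qquad wEy_j\le1\quad(j=1,2).$$
The intended meaning is $y_j=E^{m_j}$, where $m_j$ is the value of counter $j$.

For non-halting $q$, define the tuple $S(u)$ by executing $q$ and leaving $w$ and $E$ unchanged. An increment multiplies $y_j$ by $E$. A test answers "zero" if $y_j<\sqrt E$, and otherwise replaces $y_j$ by $\max(1,y_j/E)$. Each of the four functions
$$f\in\{w,\ wE,\ wy_1,\ wy_2\}$$
takes a value in $[w,1]$, both at $u$ and at $S(u)$.

There is one state and one signal, so a strategy is a sequence $(u_n)$. The label records the instructions of $u_n$ and $S(u_n)$, whether $y_1=y_2=1$, and two bits freely chosen by the environment. These bits describe two sets $X,Y\subseteq\mathbb N$. The objective is the conjunction of four conditions.

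1. The halting instruction occurs infinitely often. Cutting after each occurrence divides $\mathbb N$ into finite *blocks*. Each block starts with the initial instruction and $y_1=y_2=1$. Within a block, $u_{n+1}$ has the instruction of $S(u_n)$.
2. $\sum_n w_n=\infty$ and $\sum_n w_n/E_n<\infty$.
3. If $X$ and $Y$ meet the same blocks, then $\sum_Xw_n<\infty\iff\sum_Yw_n<\infty$.
4. If $X$ contains no last position of a block and $Y=X+1$, then for each of the four functions $f$,
$$\sum_{n\in X}f(S(u_n))<\infty\iff\sum_{n\in Y}f(u_n)<\infty .$$

This is a Boolean combination of ω-regular conditions and convergence conditions whose semialgebraic weights depend on the label. A sequence $(u_n)$ wins exactly when it satisfies 1–4 for all $X,Y$.

**If the machine halts, the controller wins.** Let the computation have $m$ configurations. For $s=1,2,\dots$, play its exact encoding with $E=2^s$ and $w=E^{-m}$, repeated $E^m$ times. Stage $s$ contributes $m$ to $\sum w_n$ and $m2^{-s}$ to $\sum w_n/E_n$. All blocks have length $m$, and within a block $w$ is constant and $u_{n+1}=S(u_n)$. So 1–4 hold.

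**If the controller wins, the machine halts.** Call a set $X$ *null* if $\sum_Xw_n<\infty$. By condition 3, the union of the blocks meeting a null set is null. We establish three facts, for a sufficiently large $\Lambda\ge1$.

*(i) Outside a null set, every position $n$ that is not last in its block satisfies $\Lambda^{-1}\le f(u_{n+1})/f(S(u_n))\le\Lambda$ for all four $f$.*

Apply Lemma 7 to both directions of condition 4. Since $f\ge w$, each exceptional set is null or has a null shift by $1$. The set and its shift meet the same blocks, so it is null in either case.

*(ii) The union of the blocks of length greater than $\Lambda$ is null.*

Since $w_n^2\le w_n/E_n$, condition 2 gives $w_n\to0$. For a block $J$, put $\alpha_J=\min_{n\in J}w_n$ and $\beta_J=\min(1,|J|\alpha_J)$. If $\alpha_J$ is summable over a family of blocks, condition 3 shows that their union is null, so $\beta_J$ is summable over that family.

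By Lemma 7 and $\alpha_J\le\beta_J$, the blocks with $\beta_J>\Lambda\alpha_J$ therefore have null union. All but finitely many of the other blocks satisfy $\beta_J\le\Lambda\alpha_J<1$, and hence $|J|\le\Lambda$.

*(iii) For every constant $E^*$, the set $\{n:E_n\le E^*\}$ is null.* This follows from condition 2.

Put $\ell=2\log\Lambda$ and $\Delta=\Lambda^2\ell$. Since $\mathbb N$ is not null, some block has length at most $\Lambda$, satisfies the inequalities in (i) throughout, and has a first value $E$ with $\log E>3\Delta$.

Divide the inequalities in (i) by those for $f=w$. Within this block, each of $\log E_{n+1}$, $\log y_{1,n+1}$ and $\log y_{2,n+1}$ then differs by at most $\ell$ from its value in $S(u_n)$. So after $s$ steps of the block, $|\log E_n-\log E|\le s\ell\le\Delta$.

We show by induction that the block follows the true computation. Let $m_j$ be the true counter values. The error $|\log y_{j,n}-m_j\log E|$ is initially $0$. It grows by at most $\Lambda\ell$ at each correctly executed step, so it stays at most $\Delta$.

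- If $m_j=0$, then $\log y_{j,n}\le\Delta<\tfrac12(\log E-\Delta)\le\tfrac12\log E_n$.
- If $m_j\ge1$, then $\log y_{j,n}\ge\log E-\Delta>\tfrac12(\log E+\Delta)\ge\tfrac12\log E_n$.

So the next zero test is also answered correctly. The block ends with the halting instruction, so the machine halts. ∎

## References

1. L. de Alfaro, M. Faella, T. A. Henzinger, R. Majumdar, M. Stoelinga. The element of surprise in timed games. CONCUR 2003.
2. L. de Alfaro, R. Majumdar. Quantitative solution of omega-regular games. *J. Comput. Syst. Sci.* 68 (2004).
3. P. Bouyer, T. Brihaye, F. Chevalier. O-minimal hybrid reachability games. *Log. Methods Comput. Sci.* 6(1:1) (2010). arXiv:0911.4833.
4. P. Bouyer, T. Brihaye, F. Chevalier. Weighted o-minimal hybrid systems. *Ann. Pure Appl. Logic* 161 (2009).
5. P. Bouyer, T. Brihaye, M. Jurdziński, R. Lazić, M. Rutkowski. Average-price and reachability-price games on hybrid automata with strong resets. FORMATS 2008.
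6. P. Bouyer, T. Brihaye, M. Randour, C. Rivière, P. Vandenhove. Decisiveness of stochastic systems and its application to hybrid models. arXiv:2009.13152.
7. J. R. Büchi, L. H. Landweber. Solving sequential conditions by finite-state strategies. *Trans. Amer. Math. Soc.* 138 (1969).
8. L. van den Dries. *Tame Topology and O-minimal Structures.* Cambridge University Press, 1998.
9. R. Gentilini. Reachability problems on extended o-minimal hybrid automata. FORMATS 2005.
10. M. Jurdziński, R. Lazić, M. Rutkowski. Average-price-per-reward games on hybrid automata with strong resets. VMCAI 2009.
11. R. McNaughton. Testing and generating infinite sequences by a finite automaton. *Inform. Control* 9 (1966).
12. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
13. K. Miyabe, A. Takemura. Derandomization in game-theoretic probability. arXiv:1402.5513.
14. J. H. Reif. The complexity of two-player games of incomplete information. *J. Comput. Syst. Sci.* 29 (1984).
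15. V. Vladimerou, P. Prabhakar, M. Viswanathan, G. Dullerud. Specifications for decidable hybrid games. *Theoret. Comput. Sci.* 412 (2011).
16. W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoret. Comput. Sci.* 200 (1998).
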